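\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{empheq}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\mob}{\mathfrak{m}}
\newcommand{\df}{\stackrel{\text{def}}{=}}
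\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Valid}{Valid}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title{Higher-order Cohn--Elkies LPs:\\ Exact Completeness for Lattice Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding the densest lattice packing of $\RR^n$ is one of the oldest problems in the geometry of numbers. The linear program of Cohn and Elkies bounds this density by means of a single auxiliary function. It is known to be sharp for $n\in\{1,2,8,24\}$ and is expected to fall short in all other dimensions.

Since lattices are closed under addition, this program is the first level of a hierarchy whose $\ell$th level involves $\ell$-tuples of vectors. Cohn, de Laat and Salmon studied a second level and conjectured that it is sharp for $n=4$. However, no level was known to be sharp in any dimension beyond the four above.

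We prove that, in every dimension $n$, every level $\ell\ge 5n+8$ is sharp. This holds for balls, for all convex bodies, and for any constraint that passes to subgroups and forbids very short vectors. We also show that a level linear in $n$ is necessary for general forbidden sets. The proof starts from the dual completeness argument of Coregliano, Jeronimo, Jones, Linial and Loyfer for linear codes. We replace their recurrence over dimensions by one over covolumes, and we use Gaussian wave packets to turn its solution into test functions that handle a continuum of lattices at once.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The lattice packing problem asks for the largest density of a packing of equal balls whose centers form a lattice in $\RR^n$ or, equivalently, for Hermite's constant $\gamma_n$. The answer is known only for $n\le 9$ and $n=24$ (see~\cite{DvW25,CK09}). Voronoi's algorithm settles any given dimension in principle, but it does so by an enumeration that quickly becomes enormous.

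Linear programming offers a different kind of proof. Cohn and Elkies~\cite{CE03}, following Delsarte's method for codes~\cite{Del73}, showed that sign conditions on one function and on its Fourier transform suffice to bound the density of every packing. Their bound is sharp for $n=1$, for $n=8$ and $n=24$~\cite{Via17,CKMRV17} and, by a recent preprint, for $n=2$~\cite{OAI26}. In other dimensions it is believed to have an integrality gap. This has been proved in several cases, including $n\in\{3,4,5,6,12,16\}$~\cite{CT19,CdLS22,Li22,dCDV22}.

It is then natural to look for stronger relaxations. For general packings there are semidefinite and copositive hierarchies that converge to the optimal density~\cite{CS21,Bek26}. These results concern the limit of infinitely many levels, and they do not say that any one level is sharp. For lattices one can stay within linear programming. Cohn, de Laat and Salmon~\cite{CdLS22} introduced a Cohn--Elkies program on pairs $(x,y)$, which uses the fact that $x+y$ and $x-y$ lie in the lattice along with $x$ and $y$. On numerical evidence, they conjectured that it is sharp for $n=4$. Another strengthening for lattices, which improves the numerical bounds in many small dimensions, was recently given by Zubrilina~\cite{Zub26}.

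Much more is known for linear codes. The higher-order Delsarte LPs of~\cite{CJJ22,LL23} work with $\ell$-tuples of codewords, and they give the exact optimum once $\ell$ reaches the blocklength~\cite{CJJ23}. Coregliano, Jeronimo, Jones, Linial and Loyfer~\cite{CJJLL25} found a proof of this fact through the dual. They remark in passing that such a proof might shed light on hierarchies for lattices, but they do not define or study one.

The lattice hierarchy is easy to describe (see Section~\ref{sec:hierarchy} for details). At level $\ell$, one looks for a function $g$ of $\ell$ vectors in $\RR^n$ whose Fourier transform is non-negative and equals $1$ at the origin. The function must be non-positive on every non-zero tuple that generates a packing. Poisson summation then shows that a lattice packing has at most $g(0)^{1/\ell}$ points per unit volume. This work answers the following question: \emph{does every dimension have a level at which this bound is sharp?}

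\subsection{Our Contributions}

We show that the answer is yes, and that a level linear in the dimension suffices. To our knowledge, even convergence as $\ell\to\infty$ had not been established.

\begin{theorem}[Exact Completeness (Informal version of Theorem~\ref{thm:main})]
For every $n$ and every $\ell\ge 5n+8$, the level-$\ell$ bound equals the optimal lattice packing density of balls in $\RR^n$. The same holds for every convex body and, more generally, for lattices that avoid a given bounded open set around the origin.
\end{theorem}

In particular, $\gamma_n$ is determined by a linear program of Cohn--Elkies type in dimension $n(5n+8)$. The program of~\cite{CdLS22} constrains only finitely many integer combinations of the vectors. We show that programs of this form come arbitrarily close to the optimum, with $\ell$ fixed, as more combinations are included (Corollary~\ref{cor:finite}).

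\begin{remark}
The value of the program is an infimum, and we do not claim that it is attained. The theorem does not yield new numerical bounds on $\gamma_n$. The conjecture of~\cite{CdLS22}, that level $2$ already suffices for $n=4$, remains open; our theorem gives level $28$.
\end{remark}

The key idea comes from~\cite[Section~5]{CJJLL25}. There, one forgets everything about a valid code except its dimension, and the dual constraints collapse to a recurrence whose solution is non-negative for large $\ell$. We do the same with covolumes. For codes this finishes the proof, because there are finitely many subspaces and one may average over the finite group $\GL_\ell(\FF_q)$. Here lattices form a non-compact continuum, valid tuples form a null set, and $\GL_\ell(\ZZ)$ is not amenable. Most of our work goes into these difficulties. To deal with them we take some vectors from a lattice and the others from its dual, a device suggested by the partial Fourier transforms of Loyfer and Linial~\cite{LL23}.

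Our second result shows that, in the generality of the first, the level is optimal up to a constant factor.

\begin{theorem}[Linear Level is Necessary (Informal version of Theorem~\ref{thm:lower})]
For every large $n$ there is a bounded open forbidden set in $\RR^n$ for which no level $\ell\le n/7$ is sharp.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:hierarchy} defines the hierarchy, and Section~\ref{sec:overview} explains the ideas behind the proofs. We solve the covolume recurrence in Section~\ref{sec:recurrence} and build test functions in Section~\ref{sec:transfer}. These are combined in Section~\ref{sec:completeness} to prove exact completeness. The lower bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{sec:duality} contains a standard duality argument, and Appendix~\ref{sec:notation} collects notation.

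\section{A Brief Introduction to the Lattice Hierarchy}\label{sec:hierarchy}

A \emph{lattice} is a discrete subgroup $L\subseteq\RR^n$ of full rank. We write $V(L)$ for its covolume and $L^*$ for its dual. For $X\in\RR^{\ell\times n}$, we write $\Lambda(X)\df\ZZ^\ell X$ for the group generated by the rows of $X$. The set of matrices whose $\ell$ rows all lie in $L$ is denoted $L^\ell$.

\begin{definition}\label{def:hereditary}
A family $\Valid_n$ of subgroups of $\RR^n$ is \emph{hereditary} if it contains a lattice, it is closed under taking subgroups, and there is $r>0$ such that all non-zero vectors of all its members have length at least $r$. We let
\begin{align*}
\rho &\df \sup\{1/V(L)\mid L\in\Valid_n\text{ is a lattice}\},
&
\Valid_{n,\ell} &\df \{X\in\RR^{\ell\times n}\mid \Lambda(X)\in\Valid_n\}.
\end{align*}
\end{definition}

The main example is $\Valid_n^\Omega\df\{\Lambda\mid\Lambda\cap\Omega=\{0\}\}$, where $\Omega=-\Omega$ is a bounded open set containing $0$. We call such an $\Omega$ a \emph{forbidden set}. If $\Omega$ is the interior of $B-B$ for a convex body $B$, then $\vol(B)\rho$ is the lattice packing density of $B$. If $\Omega$ is the open unit ball, then $\gamma_n=\rho^{2/n}$. Energy constraints such as $\sum_{x\in\Lambda\setminus\{0\}}|x|^{-s}\le 1$, with $s>n$, also define hereditary families.

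Let $\cA$ be the space of real, even, continuous functions $g$ on $\RR^{\ell\times n}$ such that $g(X)$ and $\widehat g(X)$ are both $O((1+|X|)^{-\ell n-1})$. Poisson summation holds for these functions. The dual program at level $\ell$ is the following, and for $\ell=1$ it is the Cohn--Elkies program.

\begin{empheq}[box=\fbox]{equation}\label{eq:dual}
\begin{aligned}
\text{Variables: } & g\in\cA\\
\inf\quad & g(0)\\
\text{s.t.}\quad & \widehat g(0)=1 & & & (\text{Normalization})\\
& g(X)\le 0 & & \forall X\in\Valid_{n,\ell}\setminus\{0\} & (\text{Validity})\\
& \widehat g(K)\ge 0 & & \forall K\in\RR^{\ell\times n} & (\text{Non-negativity})
\end{aligned}
\end{empheq}

The primal program ranges over measures.

\begin{empheq}[box=\fbox]{equation}\label{eq:primal}
\begin{aligned}
\text{Variables: } & \mathrlap{\text{even, positive, tempered measures $\mu,\nu$ on $\RR^{\ell\times n}$}}\\
\sup\quad & \nu(\{0\})\\
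\text{s.t.}\quad & \mu(\{0\})=1 & & & (\text{Normalization})\\
& \supp(\mu)\subseteq\overline{\Valid_{n,\ell}} & & & (\text{Validity})\\
& \textstyle\int f\,d\mu=\int\widehat f\,d\nu & & \text{for all Schwartz } f & (\text{Fourier})
\end{aligned}
\end{empheq}

\begin{lemma}\label{lem:sound}
The values of~\eqref{eq:dual} and~\eqref{eq:primal} are at least $\rho^\ell$.
\end{lemma}

\begin{proof}
Let $L\in\Valid_n$ be a lattice, so that $L^\ell\subseteq\Valid_{n,\ell}$. For a feasible $g$, Poisson summation gives
\[
g(0)\ge\sum_{X\in L^\ell}g(X)=V(L)^{-\ell}\sum_{K\in(L^*)^\ell}\widehat g(K)\ge V(L)^{-\ell}.
\]
The same identity exhibits a solution of~\eqref{eq:primal} of value $V(L)^{-\ell}$.
\end{proof}

The next lemma, applied to a constant sequence of sets, shows that the value of~\eqref{eq:dual} is at most that of~\eqref{eq:primal}. Results of this type appear in~\cite{CdLS22}. We prove the version we need in Appendix~\ref{sec:duality}.

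\begin{lemma}\label{lem:duality}
Let $r>0$, and let $S_1\supseteq S_2\supseteq\cdots$ be closed symmetric subsets of $\RR^{\ell\times n}$ whose only point of norm less than $r$ is $0$. Let $p_H$ be the value of~\eqref{eq:dual} with $S_H$ in place of $\Valid_{n,\ell}$. Then~\eqref{eq:primal}, with $\bigcap_H S_H$ in place of $\Valid_{n,\ell}$, has a solution of value at least $\inf_H p_H$.
\end{lemma}

Finally, the atom of each measure at the origin is the mean density of the other. Split $\RR^{\ell\times n}$ as $\RR^{d_1}\times\RR^{d_2}$.

\begin{lemma}\label{lem:mean}
Let $(\mu,\nu)$ be feasible for~\eqref{eq:primal} and let $f$ be Schwartz. The averages
\[
s_1^{-d_1}s_2^{-d_2}\int f(X_1/s_1,X_2/s_2)\,d\mu(X)\qquad(s_1,s_2\ge1)
\]
are bounded, and they tend to $\nu(\{0\})\int f$ as $\min\{s_1,s_2\}\to\infty$. The same averages with respect to $\nu$ are bounded and tend to $\int f$.
\end{lemma}

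\begin{proof}
The average equals $\int\widehat f(s_1K_1,s_2K_2)\,d\nu(K)$, and dominated convergence applies. Since the measures are even, the Fourier constraint is symmetric in $\mu$ and $\nu$. This gives the second claim.
\end{proof}

\section{Technical Overview of the Proofs}\label{sec:overview}

This section is informal, and nothing later depends on it. Rescale so that $\rho=1$, and let $(\mu,\nu)$ be a primal solution. By Lemma~\ref{lem:mean}, we must show that the mean density of $\mu$ is at most that of $\nu$. It suffices to find a test function that is at least $1$ at the valid points of a large window, and whose suitably normalized Fourier transform is at most $1$ on a window of the same volume.

\subsection{The Covolume Recurrence}

Consider the formal sum $\sum_L w(L)\One_{L^\ell}$, where $w$ is a signed weight on lattices. Its value at $X$ is a sum over the lattices containing $\Lambda(X)$. By Poisson summation, its Fourier transform at $K$ is a sum over the lattices contained in $\Lambda(K)^*$. So we would like to have
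\begin{align}\label{eq:wish}
\sum_{L\supseteq\Lambda}w(L)&=1\quad\text{whenever }V(\Lambda)\ge1,
&
\Bigl|\sum_{L\subseteq M}V(L)^{-\ell}w(L)\Bigr|&\le1\quad\text{for every }M.
\end{align}
As in~\cite{CJJLL25}, we have kept nothing about a valid lattice except its size. If $w$ depends only on the covolume, then~\eqref{eq:wish} becomes a recurrence in one real variable. We solve it in closed form by M\"obius inversion.

\subsection{Wave Packets}

To make sense of the formal sum, we thicken the points of $L^\ell$ and integrate over $L$. The danger is that unrelated lattices have nearby points, whose contributions would then overlap.

We avoid this by splitting the rows into two blocks. In the first block we use very narrow bumps at the points $Y\in L^{\ell_1}$ of a bounded region. In the second we use very wide plane waves whose frequencies $K\in(L^*)^{\ell_2}$ lie in a bounded region. The matrix $YK^\top$ is integral and bounded, so it takes finitely many values. Once this matrix is fixed, the only freedom left is a change of coordinates in $\GL_n(\RR)$, and the integral over that group is asymptotically Gaussian. The narrow bumps separate unrelated lattices on the primal side. The Fourier transform exchanges the roles of the two blocks, so the same happens on the other side.

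\subsection{Controlling Sparse Lattices}

The weights must be truncated, and this causes errors at those $X$ whose first block generates a lattice of large covolume $v$. These errors are $O(v^{n+3/2})$. We absorb them by adding a small multiple of a second weight that grows like $v^{n+2}$. On the Fourier side this is cheap, because a lattice has at most $k^n$ sublattices of index $k$, while each of them contains only a fraction $k^{-\ell_1}$ of the $\ell_1$-tuples. This comparison is the reason that a level linear in $n$ is enough.

\section{Solving the Covolume Recurrence}\label{sec:recurrence}

In this section we construct the weight $w$. We assume throughout that $\ell\ge2n+4$.

\subsection{Basic Properties}

Let $\mob$ be the M\"obius function of the poset of lattices under inclusion, so that
\[
\sum_{M\subseteq L\subseteq M'}\mob(M,L)=\One[M=M'].
\]
By a classical formula (see~\cite{Hal36}), $\mob(M,L)=\prod_p(-1)^{e_p}p^{\binom{e_p}{2}}$ if $L/M\cong\prod_p(\ZZ/p\ZZ)^{e_p}$, and $\mob(M,L)=0$ otherwise.

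Let $\alpha(k)$ be the number of sublattices of index $k$ of a lattice $L$. By duality, it is also the number of lattices containing $L$ with index $k$. Let $\beta(k)\df\sum_{[L:M]=k}\mob(M,L)$. Neither quantity depends on $L$.

\begin{lemma}\label{lem:count}
For every $k\in\NN_+$, we have
\begin{align*}
\alpha(k)&\le k^n,
&
\sum_{[L:M]=k}|\mob(M,L)|&\le k^n,
&
\sum_{ij=k}\alpha(i)\beta(j)&=\One[k=1].
\end{align*}
\end{lemma}

\begin{proof}
A sublattice of index $k$ is reached by a chain whose successive indices are the prime factors of $k$ in increasing order. A lattice has fewer than $p^n$ sublattices of prime index $p$, so the first bound follows.

For $k=\prod_p p^{e_p}$, the second sum equals $\prod_p p^{\binom{e_p}{2}}\binom{n}{e_p}_p$. By the $q$-binomial theorem, the factor at $p$ is the elementary symmetric polynomial of degree $e_p$ in $1,p,\ldots,p^{n-1}$. It is therefore at most $(1+p+\cdots+p^{n-1})^{e_p}\le p^{ne_p}$.

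The third sum equals $\sum_{[M':M]=k}\sum_{M\subseteq L\subseteq M'}\mob(M,L)$ for any fixed lattice $M'$.
\end{proof}

By the lemma, $\zeta\df\sum_k\alpha(k)k^{-\ell}$ is finite and $\sum_k\beta(k)k^{-\ell}=1/\zeta$. For $v>0$, define
\[
u(v)\df\zeta\sum_{k\ge1}\beta(k)\max\{k,v\}^{-\ell}.
\]
This function is continuous. The inequality $u\le1$ below plays the role of the non-negativity of the dual variables in~\cite[Section~5]{CJJLL25}.

\begin{lemma}\label{lem:u}
The following hold.
\begin{enumerate}
\item For every $v>0$, we have $|u(v)|\le1$ and $|u(v)|\le3v^{n+3/2-\ell}$.
\item For every $v\ge1$, we have $\sum_{i,j\ge1}\alpha(i)\beta(j)(v/i)^\ell u(vj/i)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon\df\sum_{k\ge2}k^{n-\ell}$. Then $\epsilon<0.04$ and $1\le\zeta\le1+\epsilon$. For $v\le1$ we have $u(v)=1$. For $v>1$ and $k<v$ we have $0\le k^{-\ell}-v^{-\ell}\le k^{-\ell}(1-v^{-\ell})$, and hence
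\[
1-u(v)=\zeta\sum_{k<v}\beta(k)(k^{-\ell}-v^{-\ell})\ge\zeta(1-v^{-\ell})(1-\epsilon)\ge0.
\]
Dropping the term $k=1$ gives $u(v)\ge-\zeta\epsilon\ge-1$. The second bound in (i) follows from $\max\{k,v\}^{-\ell}\le k^{-n-3/2}v^{n+3/2-\ell}$ and $\sum_kk^{-3/2}<2.7$.

The series in (ii) converges absolutely, since (i) gives
\begin{equation}\label{eq:term}
i^nj^n(v/i)^\ell|u(vj/i)|\le3v^{n+3/2}\,i^{-3/2}j^{-5/2}.
\end{equation}
Note that $s^\ell u(s)=\zeta\sum_k\beta(k)\min\{s/k,1\}^\ell$. So for fixed $j$, Lemma~\ref{lem:count} yields
\[
\sum_i\alpha(i)(v/i)^\ell u(vj/i)
=\zeta j^{-\ell}\sum_{i,k}\alpha(i)\beta(k)\min\Bigl\{\frac{vj}{ik},1\Bigr\}^\ell
=\zeta j^{-\ell}\min\{vj,1\}^\ell=\zeta j^{-\ell}.
\]
Multiplying by $\beta(j)$ and summing over $j$ gives $1$.
\end{proof}

\subsection{The Weights}

We now truncate this solution in a way that preserves the second condition of~\eqref{eq:wish} exactly.

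\begin{proposition}\label{prop:w}
For every $\eta>0$ and every compact set $\cC$ of lattices of covolume at least $1$, there is a continuous real function $w$ on lattices with the following properties.
\begin{enumerate}
\item For every $v>0$, the set $\{L\mid w(L)\ne0,\ V(L)\ge v\}$ is relatively compact.
\item For every lattice $M$, we have $\bigl|\sum_{L\subseteq M}V(L)^{-\ell}w(L)\bigr|\le1$.
\item For every lattice $L$, we have $|w(L)|\le5V(L)^{n+3/2}$. Consequently, $\sum_{L\supseteq\Lambda}|w(L)|\le14V(\Lambda)^{n+3/2}$ for every lattice $\Lambda$.
\item For every $\Lambda\in\cC$, we have $\sum_{L\supseteq\Lambda}w(L)\ge1-\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a continuous, compactly supported function $\chi$ from lattices to $[0,1]$, let
\[
w(L)\df V(L)^\ell\sum_{M\subseteq L}\mob(M,L)\,\chi(M)\,u(V(M)).
\]
The sum is locally finite, so $w$ is continuous. If $w(L)\ne0$ and $V(L)\ge v$, then $L$ contains a member of $\supp(\chi)$ with bounded index, which gives (i). By M\"obius inversion, the sum in (ii) equals $\chi(M)u(V(M))$. By Lemma~\ref{lem:count} and~\eqref{eq:term} with $i=1$, we have $|w(L)|\le3V(L)^{n+3/2}\sum_jj^{-5/2}$. This gives the first bound in (iii), and the second follows by summing over the index $[L:\Lambda]$.

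If $\chi$ were identically $1$, the sum in (iv) would equal $1$ by Lemma~\ref{lem:u}(ii). By~\eqref{eq:term}, there is $A$ such that, for all $\Lambda\in\cC$, the terms with $[L:\Lambda]>A$ or $[L:M]>A$ have total absolute value at most $\eta$. The lattices $M$ in the remaining terms form a relatively compact set. Choosing $\chi=1$ on this set gives (iv).
\end{proof}

\section{From Weights to Test Functions via Wave Packets}\label{sec:transfer}

The goal of this section is Proposition~\ref{prop:transfer}, which reduces a bound on~\eqref{eq:primal} to two estimates on finite exponential sums. Superposing Gaussian wave packets is a standard technique in harmonic analysis (see~\cite{CF78}).

\subsection{Basic Definitions}

Fix $r>0$. Let $S$ be the set of $X\in\RR^{\ell\times n}$ such that all non-zero vectors of $\Lambda(X)$ have length at least $r$, and $V(\Lambda(X))\ge1$ if $X$ has rank $n$. Equivalently, $|mX|\notin(0,r)$ for all $m\in\ZZ^\ell$, and $|\det(AX)|\notin(0,1)$ for all $A\in\ZZ^{n\times\ell}$. In particular, $S$ is closed.

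Write $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2\ge n$, and let $d_i\df\ell_in$. We split a matrix $X$ into a block $X_1$ of $\ell_1$ rows and a block $X_2$ of $\ell_2$ rows. Let
\[
\cP\df\{(Y,K)\in\RR^{\ell_1\times n}\times\RR^{\ell_2\times n}\mid Y\text{ and }K\text{ have rank }n,\ YK^\top\in\ZZ^{\ell_1\times\ell_2}\}.
\]
For $(Y,K)\in\cP$, each of the groups $\Lambda(Y)$ and $\Lambda(K)$ spans $\RR^n$ and has integer inner products with the other. So both are lattices, and $\Lambda(Y)\subseteq\Lambda(K)^*$.

The group $\GL_n(\RR)$ acts freely on $\cP$ by $(Y,K)\cdot h\df(Yh,Kh^{-\top})$. By the uniqueness of rank factorizations, the orbits are the fibers of $(Y,K)\mapsto YK^\top$. A compact subset of $\cP$ therefore meets finitely many orbits. We give each orbit the Haar measure $dh$ whose Lebesgue density is $|\det h|^{-n}$. This does not depend on the choice of base point.

Let $G(x)\df\exp(-\pi|x|^2)$ and $e(t)\df\exp(2\pi\mathrm{i}t)$. For matrices $y$ and $z$ with $n$ columns and rank $n$, and for $x$ of the same shape as $z$, define
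\begin{align*}
E(y,z,x)&\df G(x)\int_{\RR^{n\times n}}G(yZ)\,e(-\ip{zZ^\top}{x})\,dZ\\
&=G(x)\det(y^\top y)^{-n/2}\,G\bigl((y^\top y)^{-1/2}x^\top z\bigr).
\end{align*}
The function $E$ is positive and smooth. When $y$ and $z$ stay in compact sets of matrices of rank $n$, it is $O(e^{-2|x|^2})$, and so is each of its partial derivatives. Moreover,
\begin{equation}\label{eq:symmetry}
\int E(y,z,x)\,dx=\int G(yZ)\,G(zZ^\top)\,dZ=\int E(z,y,\kappa)\,d\kappa.
\end{equation}

Finally, a \emph{window} is a smooth real function $f(y,x)$ that vanishes for $y$ outside a compact set and whose partial derivatives of every order, including order $0$, are $O(e^{-|x|^2})$.

\subsection{The Transfer Inequality}

\begin{proposition}\label{prop:transfer}
Let $a$ be a window on $\RR^{\ell_1\times n}\times\RR^{\ell_2\times n}$, and let $b\ge0$ be a window on $\RR^{\ell_2\times n}\times\RR^{\ell_1\times n}$. Suppose that, for some pairs $(R_1,R_2)$ with $\min\{R_1,R_2\}$ arbitrarily large, there is a continuous, compactly supported $c\colon\cP\to\RR$ such that
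\begin{align}
R_2^{-d_2}\operatorname{Re}\sum_{K:(X_1,K)\in\cP}c(X_1,K)\,e(\ip{K}{X_2})\,E\Bigl(\frac{X_1}{R_1},\frac{K}{R_2},x\Bigr)
&\ge a\Bigl(\frac{X_1}{R_1},x\Bigr),\label{eq:A}\\
R_1^{-d_1}\Bigl|\sum_{Y:(Y,K)\in\cP}c(Y,K)\,e(-\ip{Y}{\xi})\,E\Bigl(\frac{K}{R_2},\frac{Y}{R_1},\kappa\Bigr)\Bigr|
&\le b\Bigl(\frac{K}{R_2},\kappa\Bigr)\label{eq:B}
\end{align}
for all $X\in S$, all $x,K\in\RR^{\ell_2\times n}$ and all $\xi,\kappa\in\RR^{\ell_1\times n}$. Then every solution $(\mu,\nu)$ of~\eqref{eq:primal} with $\supp(\mu)\subseteq S$ satisfies $\nu(\{0\})\int a\le\int b$.
\end{proposition}

\begin{proof}
Fix $R_1$, $R_2$ and $c$, and let $T\to\infty$. The $o(1)$ terms below may depend on these fixed objects, but they are uniform in the point of evaluation. For a point $X$ and a frequency $(K_1,K_2)$, put $x\df R_2X_2/T$ and $\kappa\df R_1K_1/T$. Define the Schwartz function
\[
N_T(X)\df T^{n^2}G(x)\int_{\cP}c(Y,K)\,G\Bigl(\frac{T(X_1-Y)}{R_1}\Bigr)\,e(\ip{K}{X_2})\,d(Y,K).
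\]
Its Fourier transform is $(R_1/T)^{d_1}(T/R_2)^{d_2}N_T'$, where
\[
N_T'(K_1,K_2)\df T^{n^2}G(\kappa)\int_{\cP}c(Y,K)\,G\Bigl(\frac{T(K_2-K)}{R_2}\Bigr)\,e(-\ip{Y}{K_1})\,d(Y,K).
\]

\medskip\noindent\emph{Separating the orbits.}
Only the finitely many orbits that meet $\supp(c)$ matter. On each of them, the column spaces of $Y$ and $K$ are fixed rational subspaces, namely those of $YK^\top$ and $KY^\top$. Let $\cY_W$ be the set of matrices $Y$ that occur in $\supp(c)$ and have column space $W$, and define $\cK_U$ in the same way for $K$. Each of these two families consists of finitely many disjoint compact sets. Choose $\delta>0$ so that, within each family, the closed $\delta$-neighborhoods are disjoint and contain only matrices of rank $n$. For each $W$, fix a basis of $W^\perp$ consisting of integer vectors $m$, and require also that $\delta|m|<r$ for all of them.

If $X_1$ is at distance more than $\delta$ from $\cY_W$, then the orbits belonging to $W$ contribute $o(1)e^{-|X_1|^2-|x|^2}$ to $N_T(X)$, and they contribute nothing to the sum in~\eqref{eq:A}. Likewise, if $K_2$ is at distance more than $\delta$ from $\cK_U$, then the orbits belonging to $U$ contribute $o(1)e^{-|K_2|^2-|\kappa|^2}$ to $N'_T$.

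\medskip\noindent\emph{The primal side.}
Suppose that $X\in S$ and that $X_1$ is within $\delta$ of $\cY_W$. Each basis vector $m$ of $W^\perp$ satisfies $|mX_1|<r$, so $mX_1=0$. Hence $X_1$ has column space exactly $W$, and each orbit belonging to $W$ contains exactly one point of the form $(X_1,K)$. These points range over a compact subset of $\cP$. With $y\df X_1/R_1$ and $z\df K/R_2$, the contribution of this orbit to $N_T(X)$ is
\[
e(\ip{K}{X_2})\,G(x)\,T^{n^2}\int c(X_1h,Kh^{-\top})\,G\bigl(Ty(h-I)\bigr)\,e\bigl(\ip{Tz(h^{-\top}-I)}{x}\bigr)\,dh.
\]
Here $h$ is confined to a fixed compact subset of $\GL_n(\RR)$. Substitute $h=I+Z/T$. Then $T^{n^2}dh=|\det h|^{-n}dZ$ and $T(h^{-\top}-I)=-Z^\top+O(|Z|^2/T)$. The factor $G(yZ)$ is bounded by a fixed Gaussian in $Z$, and $c$ is uniformly continuous. So the contribution equals
\[
c(X_1,K)\,e(\ip{K}{X_2})\,E(y,z,x)+o(1)(1+|x|)G(x).
\]
Summing over the orbits and using~\eqref{eq:A}, we obtain, for every $X\in S$,
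\begin{equation}\label{eq:primalside}
\operatorname{Re}N_T(X)\ge R_2^{d_2}\,a(X_1/R_1,x)-o(1)e^{-|X_1|^2-|x|^2}.
\end{equation}

\medskip\noindent\emph{The Fourier side.}
Suppose that $K_2$ is within $\delta$ of $\cK_U$. Let $K$ be the orthogonal projection of $K_2$ onto the space of matrices with columns in $U$. Then $K$ is also within $\delta$ of $\cK_U$, so it has rank $n$, and each orbit belonging to $U$ contains exactly one point of the form $(Y,K)$. Since
\[
|K_2-Kh^{-\top}|^2=|K_2-K|^2+|K(h^{-\top}-I)|^2,
\]
the contribution of this orbit to $N_T'$, with $y\df Y/R_1$ and $z\df K/R_2$, is $G(T(K_2-K)/R_2)$ times
\[
e(-\ip{Y}{K_1})\,G(\kappa)\,T^{n^2}\int c(Yh,Kh^{-\top})\,G\bigl(Tz(h^{-\top}-I)\bigr)\,e\bigl(-\ip{Ty(h-I)}{\kappa}\bigr)\,dh.
\]
Substituting $h=I+Z^\top/T$ and arguing as before, we find that this expression equals
\[
c(Y,K)\,e(-\ip{Y}{K_1})\,E(z,y,\kappa)+o(1)(1+|\kappa|)G(\kappa).
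\]
The factor $G(T(K_2-K)/R_2)$ is the same for all orbits belonging to $U$, so~\eqref{eq:B} applies to their sum. Since $b$ is a non-negative window,
\[
G\bigl(T(K_2-K)/R_2\bigr)\,b(K/R_2,\kappa)\le b(K_2/R_2,\kappa)+O(1/T)\,e^{-|\kappa|^2}.
\]
Hence, at every frequency,
\begin{equation}\label{eq:fourierside}
|N_T'(K_1,K_2)|\le R_1^{d_1}\,b(K_2/R_2,\kappa)+o(1)e^{-|K_2|^2-|\kappa|^2}.
\end{equation}

\medskip\noindent\emph{Integration.}
The Fourier constraint gives $(R_2/T)^{d_2}\int N_T\,d\mu=(R_1/T)^{d_1}\int N_T'\,d\nu$. We insert~\eqref{eq:primalside} and~\eqref{eq:fourierside} and divide by $R_1^{d_1}R_2^{d_2}$. By the boundedness in Lemma~\ref{lem:mean}, the error terms contribute $o(1)$, so
\[
R_1^{-d_1}\Bigl(\frac{T}{R_2}\Bigr)^{-d_2}\int a\Bigl(\frac{X_1}{R_1},\frac{X_2}{T/R_2}\Bigr)\,d\mu
\le
\Bigl(\frac{T}{R_1}\Bigr)^{-d_1}R_2^{-d_2}\int b\Bigl(\frac{K_2}{R_2},\frac{K_1}{T/R_1}\Bigr)\,d\nu+o(1).
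\]
Now let $\min\{R_1,R_2\}\to\infty$, with $T$ sufficiently large for each pair. By Lemma~\ref{lem:mean}, the two sides tend to $\nu(\{0\})\int a$ and $\int b$.
\end{proof}

\section{Exact Completeness}\label{sec:completeness}

We now build a function $c$ from the weights of Section~\ref{sec:recurrence} and verify~\eqref{eq:A} and~\eqref{eq:B}. In this section,
\[
\ell\ge5n+8,\qquad\ell_2\df2n+3,\qquad\ell_1\df\ell-\ell_2\ge3n+5.
\]

\subsection{Basic Properties of Lattice Sums}

Let $\cD\subseteq\RR^{m\times n}$ be a compact set of matrices of rank $n$, and let $\Theta\ge0$ be a smooth function supported in $\cD$. Let $\|\Theta\|$ be the largest supremum norm of its partial derivatives of order at most $mn+1$. For a lattice $L$ and $R\ge1$, put
\[
\Sigma_L(\xi)\df V(L)^mR^{-mn}\sum_{Y\in L^m}\Theta(Y/R)\,e(-\ip{Y}{\xi}).
\]

\begin{lemma}\label{lem:sums}
The following hold.
\begin{enumerate}
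\item $\Sigma_L(0)=O_{\cD}(\|\Theta\|)$, uniformly in $L$ and $R$.
\item $\Sigma_L(\xi)=\sum_{\xi'\in(L^*)^m}\widehat\Theta(R(\xi-\xi'))$.
\item If all non-zero vectors of a lattice $\Gamma$ have length at least $s$, then for every $\xi$,
\[
\sum_{\xi'\in\Gamma^m,\ |\xi-\xi'|\ge s/2}|\widehat\Theta(R(\xi-\xi'))|=O_{\cD,s}(\|\Theta\|/R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the sum in (i) is non-zero, then $L$ contains $n$ independent vectors of length $O(R)$. It then has a fundamental domain of diameter $O(R)$, and hence $O(R^n/V(L))$ points in a ball of radius $O(R)$. Item (ii) is Poisson summation. Item (iii) follows from $|\widehat\Theta(\xi)|=O_{\cD}(\|\Theta\|\,|\xi|^{-mn-1})$.
\end{proof}

The next lemma says that tuples generating a sublattice of large index can be discarded at little cost. For $J\ge0$, let $\tau(J)\df\sum_{j>J}j^{n-\ell_2}=\sum_{j>J}j^{-n-3}$. Then $\tau$ is non-increasing, $\tau\le2$, and $\tau(J)\ge1$ for $J<1$. For integers $J\ge1$ we have $\tau(J)\le J^{-n-2}$.

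\begin{lemma}\label{lem:cutoff}
Let $m=\ell_2$, let $\cC'$ be a compact set of lattices and let $q\in\NN_+$. Suppose that $L\in\cC'$, that $X_2\in(q^{-1}L)^{\ell_2}$, and that $\sigma\colon\NN_+\to[0,1]$ satisfies $\sigma(j)=1$ for all $j\le J$. Then
\[
V(L)^{-\ell_2}R^{-d_2}\sum_{K\in(L^*)^{\ell_2}}\sigma([L^*:\Lambda(K)])\,\Theta(K/R)\,e(\ip{K}{X_2})
\]
differs from $\One[X_2\in L^{\ell_2}]\int\Theta$ by at most $\tau(J)\int\Theta+o(1)\|\Theta\|$ as $R\to\infty$. The $o(1)$ term depends only on $\cD$, $\cC'$ and $q$.
\end{lemma}

\begin{proof}
If $\sigma$ is identically $1$, the expression is $\Sigma_{L^*}(-X_2)$. By Lemma~\ref{lem:sums}(ii) and (iii) with $\Gamma=q^{-1}L$, it equals $\One[X_2\in L^{\ell_2}]\int\Theta+O(\|\Theta\|/R)$. Inserting $\sigma$ changes the expression by at most
\[
\sum_{j>J}\ \sum_{[L^*:M]=j}j^{-\ell_2}\,\Sigma_M(0).
\]
Fix $A$. For $j\le A$, the same two items give $\Sigma_M(0)=\int\Theta+O_A(\|\Theta\|/R)$. By Lemma~\ref{lem:sums}(i), the terms with $j>A$ contribute $O(\tau(A)\|\Theta\|)$. Since $\alpha(j)\le j^n$, the claim follows by letting $R\to\infty$ and then $A\to\infty$.
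\end{proof}

\subsection{The Key Function}

Fix non-zero smooth functions $\phi\ge0$ on $\RR^{\ell_1\times n}$ and $\psi\ge0$ on $\RR^{\ell_2\times n}$, each supported in a compact set of matrices of rank $n$. Define the non-negative windows
\begin{align*}
a_0(y,x)&\df\phi(y)\int\psi(z)E(y,z,x)\,dz,
&
b_0(z,\kappa)&\df\psi(z)\int\phi(y)E(z,y,\kappa)\,dy.
\end{align*}
By~\eqref{eq:symmetry}, we have $\int a_0=\int b_0>0$. Given $\eta\in(0,1/2)$, we make three choices in order.
\begin{itemize}
\item Choose $v_0\ge1$ so that $\frac\eta2v^{n+2}-42v^{n+3/2}\ge1$ for all $v\ge v_0$.
\item Let $\cC$ be the compact set of lattices with covolume in $[1,v_0]$ and no non-zero vector shorter than $r$. Let $w$ be given by Proposition~\ref{prop:w} for $\eta$ and $\cC$.
\item Choose $Q\ge1$ so that $5v_0^{n+3/2}\sum_{i\ge1}i^{-3/2}\tau(Q/i)\le\eta$. This is possible by dominated convergence.
\end{itemize}
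Let $\theta\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. For $(Y,K)\in\cP$ and a lattice $L$ with $\Lambda(Y)\subseteq L\subseteq\Lambda(K)^*$, put
\begin{align*}
W_1(Y,L,K)&\df w(L)\,\theta\bigl(V(\Lambda(K))/Q\bigr),\\
W_2(Y,L,K)&\df\eta\,V(\Lambda(Y))^{n+2}\,\theta\bigl(1/V(L)\bigr)\,\One\bigl[\,[L^*:\Lambda(K)]\le2[L:\Lambda(Y)]\,\bigr].
\end{align*}
The first is the main weight, and the second absorbs its errors. Finally, let
\[
c(Y,K)\df\phi(Y/R_1)\,\psi(K/R_2)\sum_{\Lambda(Y)\subseteq L\subseteq\Lambda(K)^*}V(L)^{-\ell_2}\,(W_1+W_2)(Y,L,K).
\]
The sum is finite. Along an orbit, the lattices in it move by $L\mapsto Lh$ and all indices stay constant. So $c$ is continuous, and it is compactly supported in $\cP$.

\begin{lemma}\label{lem:B}
There is a constant $C$, independent of $\eta$, with the following property. If $R_1$ is sufficiently large, then~\eqref{eq:B} holds for every $R_2$ with
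\[
b(z,\kappa)\df b_0(z,\kappa)+C\eta\,\psi(z)e^{-2|\kappa|^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $z\df K/R_2$ lies in $\supp(\psi)$ and that $\Lambda(K)$ is a lattice, since otherwise the sum vanishes. Let $M\df\Lambda(K)^*$. We use Lemma~\ref{lem:sums} with $m=\ell_1$, $R=R_1$ and $\Theta(y)\df\phi(y)E(z,y,\kappa)$. Note that $\psi(z)\int\Theta=b_0(z,\kappa)$ and that $\|\Theta\|=O(e^{-2|\kappa|^2})$, with a constant depending only on $\phi$ and $\psi$.

The contribution of $W_1$ to the left-hand side of~\eqref{eq:B} vanishes unless $V(M)\ge1/(2Q)$, and it is at most
\begin{equation}\label{eq:W1}
\psi(z)\,\Bigl|\sum_{L\subseteq M}V(L)^{-\ell}\,w(L)\,\Sigma_L(\xi)\Bigr|.
\end{equation}
Assume that $V(M)\ge1/(2Q)$ and that some $L\subseteq M$ has $w(L)\ne0$. By Proposition~\ref{prop:w}(i), all such $L$ lie in a compact set depending only on $w$ and $Q$. Their indices in $M$ are then bounded, so there is $q=q(w,Q)$ such that they all satisfy
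\[
M^*\subseteq L^*\subseteq\Gamma\df q^{-1}M^*.
\]
The first inclusion shows that the non-zero vectors of $\Gamma$ have length at least some $s=s(w,Q)>0$. For $\xi'\in\Gamma^{\ell_1}$, let $M_{\xi'}$ be the set of vectors in $M$ that have integer inner products with all rows of $\xi'$. This is a lattice, as it contains $qM$. By Lemma~\ref{lem:sums}(ii), the sum in~\eqref{eq:W1} equals
\[
\sum_{\xi'\in\Gamma^{\ell_1}}\widehat\Theta(R_1(\xi-\xi'))\sum_{L\subseteq M_{\xi'}}V(L)^{-\ell}w(L).
\]
By Proposition~\ref{prop:w}(ii), the inner sum has absolute value at most $1$. At most one $\xi'$ satisfies $|\xi-\xi'|<s/2$, and $|\widehat\Theta|\le\int\Theta$ everywhere. By Lemma~\ref{lem:sums}(iii), the quantity~\eqref{eq:W1} is therefore at most
\[
b_0(z,\kappa)+O_s(1/R_1)\,\psi(z)e^{-2|\kappa|^2}.
\]
For large $R_1$, the factor $O_s(1/R_1)$ is at most $\eta$.

For $W_2$, we group the terms according to $L$ and $\Lambda'\df\Lambda(Y)$. Let $i\df[L:\Lambda']$. Only terms with $V(L)\ge1/2$ and $[M:L]\le2i$ occur. By Lemma~\ref{lem:sums}(i), each group contributes at most
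\[
\eta\,\psi(z)\,V(L)^{-\ell_2}\,V(\Lambda')^{n+2-\ell_1}\,\Sigma_{\Lambda'}(0)
\le\eta\,\psi(z)\,2^\ell\,i^{n+2-\ell_1}\cdot O(e^{-2|\kappa|^2}).
\]
For each $i$ there are at most $(2i)^{n+1}$ choices of $L$, and then at most $i^n$ choices of $\Lambda'$. Since $\ell_1\ge3n+5$, the series $\sum_ii^{3n+3-\ell_1}$ converges. So $W_2$ contributes $O(\eta)\psi(z)e^{-2|\kappa|^2}$, with a constant depending only on $n$, $\ell$, $\phi$ and $\psi$.
\end{proof}

\begin{lemma}\label{lem:A}
For every $R_1$, if $R_2$ is sufficiently large, then~\eqref{eq:A} holds with
\[
a(y,x)\df(1-2\eta)\,a_0(y,x)-\eta\,\phi(y)e^{-2|x|^2}.
\]
\end{lemma}

\begin{proof}
Let $X\in S$. We may assume that $y\df X_1/R_1$ lies in $\supp(\phi)$, since otherwise both sides vanish. Then $\Lambda_1\df\Lambda(X_1)$ and $\Lambda\df\Lambda(X)$ are lattices with $\Lambda_1\subseteq\Lambda$, and $v\df V(\Lambda_1)$ satisfies
\[
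1\le V(\Lambda)\le v=O(R_1^n).
\]
As $R_1$ is fixed, $\Lambda_1$ lies in a fixed compact set, and $\Lambda\subseteq q^{-1}\Lambda_1$ for a fixed $q$.

Expanding $c$, we write the sum in~\eqref{eq:A} as a sum over $L\supseteq\Lambda_1$ and $K\in(L^*)^{\ell_2}$. Since $V(\Lambda(K))=[L^*:\Lambda(K)]/V(L)$, only lattices with $V(L)\ge1/(2Q)$ contribute. There are boundedly many of these, they lie in a fixed compact set, and their weights are bounded. To each of them we apply Lemma~\ref{lem:cutoff} with $R=R_2$ and $\Theta(z)\df\psi(z)E(y,z,x)$, taking $J=QV(L)$ for $W_1$ and $J=2[L:\Lambda_1]$ for $W_2$. Here $\phi(y)\int\Theta=a_0(y,x)$ and $\|\Theta\|=O(e^{-2|x|^2})$. Also, $X_2\in L^{\ell_2}$ if and only if $L\supseteq\Lambda$.

It follows that the left-hand side of~\eqref{eq:A} is at least
\[
(F_1+F_2)\,a_0(y,x)-o(1)\,\phi(y)e^{-2|x|^2}
\]
as $R_2\to\infty$, uniformly in $X$ and $x$, where
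\begin{align*}
F_1&\df\sum_{L\supseteq\Lambda}w(L)-\sum_{L\supseteq\Lambda_1}|w(L)|\,\tau(QV(L)),
&
F_2&\df\eta\,v^{n+2}\Bigl(1-\sum_{i\ge1}i^n\tau(2i)\Bigr).
\end{align*}
In $F_1$ we have included the lattices with $V(L)<1/(2Q)$. This can only lower $F_1$, because $\tau(QV(L))\ge1$ for them. In $F_2$ we have kept just one of the non-negative main terms, namely $L=\Lambda$, for which $\theta(1/V(L))=1$.

It remains to show that $F_1+F_2\ge1-2\eta$. Since $\sum_ii^n(2i)^{-n-2}<1/2$, we have $F_2\ge\frac\eta2v^{n+2}$. If $v\ge v_0$, then Proposition~\ref{prop:w}(iii) gives $F_1\ge-42v^{n+3/2}$, so $F_1+F_2\ge1$ by the choice of $v_0$. If $v\le v_0$, then $\Lambda\in\cC$, so the first sum in $F_1$ is at least $1-\eta$. The second sum is at most $5v_0^{n+3/2}\sum_ii^{-3/2}\tau(Q/i)\le\eta$.
\end{proof}

\subsection{The Completeness Theorem}

\begin{theorem}[Exact Completeness]\label{thm:main}
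For every $n\in\NN_+$, every hereditary family $\Valid_n$ and every $\ell\ge5n+8$, the programs~\eqref{eq:dual} and~\eqref{eq:primal} both have value $\rho^\ell$.
\end{theorem}

\begin{proof}
A dilation of $\RR^n$ multiplies both values and $\rho^\ell$ by the same factor, so we may assume that $\rho=1$. With $r$ as in Definition~\ref{def:hereditary}, the closure of $\Valid_{n,\ell}$ is then contained in $S$.

Let $(\mu,\nu)$ be feasible for~\eqref{eq:primal}. By Lemmas~\ref{lem:B} and~\ref{lem:A}, Proposition~\ref{prop:transfer} applies for every $\eta\in(0,1/2)$. It gives
\[
\nu(\{0\})\Bigl(\int a_0-O(\eta)\Bigr)\le\int b_0+O(\eta),
\]
with constants independent of $\eta$. Since $\int a_0=\int b_0>0$, letting $\eta\to0$ yields $\nu(\{0\})\le1$. So~\eqref{eq:primal} has value at most $1$, and by Lemma~\ref{lem:duality} so does~\eqref{eq:dual}. Lemma~\ref{lem:sound} gives the reverse inequalities.
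\end{proof}

For a forbidden set $\Omega$ and $H\in\NN_+$, let
\[
S_H\df\{X\in\RR^{\ell\times n}\mid mX\notin\Omega\setminus\{0\}\text{ for all }m\in\{-H,\ldots,H\}^\ell\}.
\]
When $\Omega$ is a ball, $\ell=2$ and $H=1$, this is the set used in the lattice bound of~\cite{CdLS22}.

\begin{corollary}\label{cor:finite}
Let $\Valid_n=\Valid_n^\Omega$ and fix $\ell\ge5n+8$. As $H\to\infty$, the value of~\eqref{eq:dual} with $S_H$ in place of $\Valid_{n,\ell}$ decreases to $\rho^\ell$.
\end{corollary}

\begin{proof}
The sets $S_H$ satisfy the hypotheses of Lemma~\ref{lem:duality}, and their intersection is $\Valid_{n,\ell}$. The values are non-increasing in $H$ and are at least $\rho^\ell$. By Lemma~\ref{lem:duality} and Theorem~\ref{thm:main}, their infimum is at most $\rho^\ell$.
\end{proof}

\section{A Linear Lower Bound on the Level}\label{sec:lower}

For general hereditary families, no level below $n$ can suffice, because fewer than $n$ vectors cannot detect a constraint on the covolume. We now show that a linear level is needed even when validity is decided one vector at a time. The construction uses a pseudorandom triangle-free Cayley graph, in the spirit of Alon's examples for the Lov\'asz number~\cite{Alo94}. The forbidden set it produces is not convex.

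\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a forbidden set $\Omega\subseteq\RR^n$ such that, for $\Valid_n^\Omega$ and every $\ell\le n/7$, the value of~\eqref{eq:dual} is strictly larger than $\rho^\ell$.
\end{theorem}

\begin{proof}
Let $N\df\lfloor2^{n/3}\rfloor$ and $\lambda\df\sqrt{2nN}$, and choose $s_1,\ldots,s_N\in\FF_2^n$ independently and uniformly. The probability that some $s_i$ is zero, or that three of them with distinct indices sum to zero, is at most $N2^{-n}+1/6$. By Hoeffding's inequality, the probability that $\sum_i(-1)^{\ip{s_i}{k}}<-\lambda$ for some $k\in\FF_2^n$ is at most $2^ne^{-n}$. Fix a choice for which neither event occurs.

Let $A\subseteq\ZZ^n$ be the set of points congruent modulo $2$ to an element of $\{0,s_1,\ldots,s_N\}$. Let $\Omega$ be the open ball of radius $R>1$ with the non-zero points of $A$ removed.

We claim that $\rho\le2^{1-n}$ if $R$ is large in terms of $n$. Suppose that a valid lattice $L$ has $V(L)<2^{n-1}$. Its non-zero vectors have length at least $1$, so it has a basis whose lengths are bounded in terms of $n$. For large $R$, all subset sums of this basis lie in the ball, and hence in $A$. So $L\subseteq\ZZ^n$, and the reduction of $L$ modulo $2$ is a subspace contained in $\{0,s_1,\ldots,s_N\}$. Such a subspace has dimension at most $1$. This forces $V(L)\ge2^{n-1}$, a contradiction.

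Now define $f\colon\FF_2^{\ell\times n}\to[0,\infty)$ by
\[
f(X)\df\One[X=0]+\frac1{(2^\ell-1)\lambda}\sum_{m\in\FF_2^\ell\setminus\{0\}}\ \sum_{i=1}^N\One[X=m^\top s_i].
\]
Then $f(0)=1$. Its transform satisfies
\[
\widetilde f(K)\df\sum_Xf(X)(-1)^{\ip{X}{K}}=1+\frac1{(2^\ell-1)\lambda}\sum_{m\ne0}\sum_i(-1)^{\ip{s_i}{mK}}\ge0,
\]
and $\widetilde f(0)=1+N/\lambda$. Extend $f$ and $\widetilde f$ periodically to $\ZZ^{\ell\times n}$. If $f(X)>0$, then $\Lambda(X)\subseteq A$, so $X$ is valid. For every feasible $g$, Poisson summation over the cosets of $2\ZZ^{\ell\times n}$ gives
\[
g(0)\ge\sum_{X\in\ZZ^{\ell\times n}}f(X)g(X)=2^{-\ell n}\sum_{K\in\ZZ^{\ell\times n}}\widetilde f(K)\,\widehat g(K/2)\ge2^{-\ell n}\Bigl(1+\sqrt{\frac{N}{2n}}\Bigr).
\]
For large $n$ and $\ell\le n/7$, the right-hand side exceeds $2^{-\ell n}2^\ell\ge\rho^\ell$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

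Sharpness of the Cohn--Elkies program appears to be an accident of a few dimensions. For lattices, we have shown that the same kind of program becomes sharp in every dimension, and for every convex body, once it is applied to $5n+8$ vectors at a time. The proof uses nothing about the optimal lattice except its covolume. This explains its generality, and it is also why the proof does not tell us what that covolume is. The following questions remain open.
\begin{itemize}
\item What is the smallest sharp level for Euclidean balls? In particular, is it $2$ for $n=4$, as the conjecture of~\cite{CdLS22} would imply?
\item The smallest level that is sharp for all hereditary families lies between $n$ and $5n+8$. Does level $n$ suffice, as it does for linear codes?
\item Is the infimum in~\eqref{eq:dual} attained at some level? An optimal function would be a higher-order analogue of those in~\cite{Via17,CKMRV17}.
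\end{itemize}

\appendix

\section{Duality for the Hierarchy}\label{sec:duality}

We use the extension theorem of M.~Riesz in the following form. If every element of an ordered real vector space is dominated by an element of a subspace, then every positive linear functional on that subspace extends to a positive linear functional on the whole space.

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
Let $\omega(X)\df(1+|X|)^{-\ell n-1}$. We first construct a strictly feasible function. Choose a non-zero even Schwartz function $h\ge0$ whose Fourier transform is supported in the open ball of radius $r$, and let $f\df\omega*h$. Then $f$ is bounded above and below by positive multiples of $\omega$, and after rescaling $h$ we may assume that $f\ge\omega$. The function $\widehat f$ is continuous and is supported in the same ball. For a large constant $C$, the function $g_0\df C\widehat f-f$ therefore lies in $\cA$ and satisfies
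\[
g_0(X)\le-\omega(X)\quad\text{for }|X|\ge r,
\qquad
\widehat g_0=Cf-\widehat f\ge\omega.
\]
In particular, $0\le p_H\le g_0(0)$ for every $H$.

Fix $H$. The map $g\mapsto(-g/\omega,\widehat g/\omega)$ embeds $\cA$ in $C_b(S_H\setminus\{0\})\times C_b(\RR^{\ell\times n})$, and the image of $g_0$ dominates $(1,1)$. The functional $g\mapsto g(0)-p_H\widehat g(0)$ is positive on the image. When $\widehat g(0)>0$ this follows from the definition of $p_H$, and when $\widehat g(0)=0$ it follows from $g(0)=\int\widehat g\ge0$.

Extend this functional positively, and restrict the extension to functions that vanish at infinity. The restriction is given by two positive measures $\sigma_H$ and $\sigma_H'$ of total mass at most $g_0(0)$, with $\sigma_H$ supported in $S_H\setminus\{0\}$. For every real even Schwartz function $g$, we get
\[
g(0)+\int\frac{g}{\omega}\,d\sigma_H=p_H\,\widehat g(0)+\int\frac{\widehat g}{\omega}\,d\sigma_H'.
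\]
By symmetrizing, we may assume that both measures are even. The identity then holds for all Schwartz functions.

Finally, let $\sigma$ and $\sigma'$ be weak-$*$ limits of $\sigma_H$ and $\sigma'_H$ along a common subsequence, and let $p\df\lim_Hp_H=\inf_Hp_H$. The identity passes to the limit, and $\sigma$ is supported in $\bigcap_HS_H\setminus\{0\}$. So $\mu\df\delta_0+\sigma/\omega$ and $\nu\df p\,\delta_0+\sigma'/\omega$ form the required solution.
\end{proof}

\section{Notation}\label{sec:notation}

We write $\NN_+$ for the positive integers, $\One[\cdot]$ for the indicator of a statement, and $\binom nk_p$ for the Gaussian binomial coefficient. Vectors are rows. For real matrices of the same shape, $\ip XY\df\operatorname{tr}(X^\top Y)$ and $|X|\df\ip XX^{1/2}$. The inverse transpose of $h$ is $h^{-\top}$.

The Fourier transform is $\widehat f(K)\df\int f(X)e(-\ip KX)\,dX$, so that $\widehat G=G$. A positive measure is \emph{tempered} if some negative power of $1+|X|$ is integrable with respect to it. The space of bounded continuous real functions on a set $A$ is $C_b(A)$.

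The dual of a lattice $L$ is $L^*\df\{k\in\RR^n\mid\ip kx\in\ZZ\text{ for all }x\in L\}$. Sums indexed by $L\subseteq M$ or $L\supseteq\Lambda$ range over lattices. The set of lattices has the topology of $\GL_n(\ZZ)\backslash\GL_n(\RR)$. By Mahler's criterion, a set of lattices is relatively compact if and only if their covolumes are bounded above and the lengths of their non-zero vectors are bounded away from zero. Relative compactness is preserved by taking duals, and by passing to sublattices or superlattices of bounded index.

All implied constants may depend on $n$ and $\ell$.

\end{document}
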